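\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathsf M}
\newcommand{\mm}{\mathsf m}
\newcommand{\R}{\mathsf R}
\newcommand{\T}{\mathsf T}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Conformal mapping for the inclusion inverse problem:
a reconstruction formula for arbitrary conductivities}
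\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Calder\'on's problem for a homogeneous planar body containing an
unknown inclusion. The inclusion may combine finitely many conducting or
insulating cavities with any measurable conductivity bounded away from zero and
infinity. This conductivity is subject to no sign, jump or regularity condition,
and its support is arbitrary. We prove that the maximum modulus of any polynomial
on the inclusion equals an explicit growth rate of the generalized
P\'olya-Szeg\H{o} tensors (GPST), which are computed from the
Dirichlet-to-Neumann (DtN) map. This gives the outer shape of the inclusion and
a formula for every coefficient of its exterior Riemann map. Earlier formulae
required a single cavity or a single homogeneous inclusion. The main step is a
nonlinear Paley-Wiener theorem, which rests on the fact that the argument
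principle survives analytic continuation of the data. It also follows that, in
the plane and for a constant background, the monotonicity method needs no
definiteness assumption.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^2\simeq\C$ is a bounded, simply connected
Lipschitz domain and $\Gamma$ is its boundary. By a \emph{medium} we mean the
following data.
\begin{itemize}
\item Finitely many \emph{cavities} $\omega_j$, possibly none. These are
Lipschitz Jordan domains with disjoint closures contained in $\Omega$, each being
either conducting or insulating. We set $\omega=\bigcup_j\omega_j$ and
$\gamma_j=\partial\omega_j$.
\item A real function $\sigma\in L^\infty(\C\setminus\overline\omega)$ with
positive essential infimum, such that the essential support of $\sigma-1$ is a
compact subset of $\Omega$.
\end{itemize}
An electric potential in this medium is a weak solution of
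\begin{subequations}\label{pb}
\begin{alignat}{2}
\nabla\cdot(\sigma\nabla u)&=0&\quad&\text{outside }\overline\omega,\\
u|_{\gamma_j}\text{ is constant and }\textstyle\int_{\gamma_j}\sigma\dn u&=0
&&\text{if $\omega_j$ is conducting},\\
\sigma\dn u|_{\gamma_j}&=0&&\text{if $\omega_j$ is insulating}.
\end{alignat}
\end{subequations}
For $f\in H^{\frac12}(\Gamma)$, let $u^f\in H^1(\Omega\setminus\overline\omega)$
be the solution with trace $f$ on $\Gamma$. The Dirichlet-to-Neumann (DtN) map of
Calder\'on's problem \cite{Cal} is $\Lambda:f\mapsto\dn u^f|_\Gamma$. The
\emph{inclusion} is the compact set
$$S:=\overline\omega\cup\supp(\sigma-1),$$
which we assume to be nonempty. Its \emph{outer shape} $K$ is the union of $S$ and
of the bounded components of $\C\setminus S$. The question studied here is:
\emph{can $K$ and its exterior Riemann map be expressed in terms of $\Lambda$,
when nothing is known about the material that fills the inclusion?}

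\begin{rem}\label{rem:beltrami}
Suppose that there is no cavity. A real solution $u$ of \eqref{pb} in $\C$ has a
stream function $v$, defined up to a constant by $\nabla v=(\sigma\nabla u)^\perp$.
This relation is equivalent to the Beltrami equation for $F=u+iv$:
\begin{equation}\label{beltrami}
\bar\partial F=\kappa\,\overline{\partial F},\qquad
\kappa:=\frac{1-\sigma}{1+\sigma}.
\end{equation}
By Sto\"{\i}low's factorization \cite[Chapter 5]{AIM}, every $H^1_{\rm loc}(\C)$
solution of \eqref{beltrami} is an entire function composed with a
sense-preserving homeomorphism. Hence its winding number about $0$ is nonnegative
along every circle on which it does not vanish.
\end{rem}

Earlier answers fall into two classes. The first consists of explicit formulae.
For one conducting cavity and $\sigma=1$, Munnier and Ramdani \cite{MR17} compute
the generalized P\'olya-Szeg\H{o} tensors (GPST) from $\Lambda$, and express each
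coefficient of the Riemann map through finitely many of them. Related formulae for
one cavity are in \cite{KLL,CKL}. Choi, Helsing, Kang and Lim \cite{CHKL} treat
one simply connected inclusion of constant conductivity, which is either
$C^{1,\alpha}$ or Lipschitz and star-shaped. Their formula involves inverses of
infinite matrices and the value of the conductivity, which solves an implicit
equation. For several cavities, the moment method of \cite{MR18} is justified for
two disks and for small cavities. Conformal expansions for the direct problem with
several homogeneous inclusions were recently obtained in \cite{CL}.

The second class consists of indicator methods, such as the factorization method
\cite{BH}, the enclosure method \cite{Ike} and the monotonicity method
\cite{HU,CDGH,GJZ}. They allow variable conductivities, but they require a
definiteness condition: $\sigma-1$ must have a sign, at least locally, near
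$\partial K$. This excludes, for example, a mixture of the conductivities $2$ and
$1/2$ in which both phases occur in every disk contained in $K$. In the absence of
cavities, $\Lambda$ determines $\sigma$ by the theorem of Astala and
P\"aiv\"arinta \cite{AP} (see Nachman \cite{Nac} for smoother $\sigma$), but this
does not express $K$ in terms of the GPST. For radial conductivities, local
uniqueness results close in spirit to ours are proved by Daud\'e, Maci\`a,
Mero\~no and Nicoleau \cite{DMMN}, in the line of Simon's local Borg-Marchenko
theorem \cite{Sim}.

We give a reconstruction formula that is valid for \emph{every} medium
(Theorem~\ref{thm:main}). Its simplest instance is a Cauchy-Hadamard formula for
the GPST $\mu^{m,n}$ and $\nu^{m,n}$:
\begin{equation}\label{hadamard}
\max_{z\in K}|z|=\limsup_{m+n\to\infty}
\big(|\mu^{m,n}|+|\nu^{m,n}|\big)^{\frac1{m+n}}.
\end{equation}
The inequality $\geqslant$ is elementary. The reverse one says that cancellations
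between good and poor conductors can never make an inclusion look smaller than it
is. Replacing $z$ by an arbitrary polynomial, we recover $K$ and the Riemann map
of each of its isolated components. The proof combines the complex geometrical
optics solutions of \cite{AP} with a new argument principle for the analytic
continuation of the exterior field (Lemma~\ref{lem:winding}).

Unlike the formula of \cite{MR17}, ours involves limits, as well as a convex
minimization in finite dimension. We show that in this generality no formula can
use only finitely many GPST, or be continuous with respect to $\Lambda$. The
method is restricted to isotropic media in dimension two, and we make no claim
about its numerical efficiency.

Section~\ref{sec:form} introduces the polarization form and recalls the results
of \cite{AP}. The reconstruction formula is proved in Section~\ref{sec:main},
where partial data and stability are also discussed. In Section~\ref{sec:det} it
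is reduced to determinants when the contrast has a sign.

\section{Integral formulation}\label{sec:form}

We write $\D$ for the open unit disk and $\|h\|_V=\sup_V|h|$. Normals to Jordan
curves point outwards. All real bilinear forms are extended to complex functions
\emph{bilinearly}.

\subsection{Background on single layer potential}

After a similarity, we may assume that $0\in\Omega$ and
$\operatorname{diam}\Omega<1$. Let $G(x)=-\frac1{2\pi}\log|x|$. For
$q\in H^{-\frac12}(\Gamma)$, the potential
$\mathscr S_\Gamma q(x)=\langle q,G(x-\cdot)\rangle$ has the same trace
$\mathsf S_\Gamma q$ on both sides of $\Gamma$. Its interior normal derivative
exceeds the exterior one by $q$, and it vanishes at infinity if
$\langle q,1\rangle=0$. The operator
$\mathsf S_\Gamma:H^{-\frac12}(\Gamma)\to H^{\frac12}(\Gamma)$ is a positive
isomorphism \cite[Chapter 8]{McL}. As in \cite{MR17}, we equip
$H^{\frac12}(\Gamma)$ with the inner product
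$$\langle f,g\rangle_{\frac12,\Gamma}:=\langle\mathsf S_\Gamma^{-1}f,g\rangle.$$

\subsection{The polarization form}

The following standard construction does not involve $\Omega$, and only uses the
compactness of $S$. It is proved in the Appendix.

\begin{prop}\label{prop:M}
Let $h$ and $g$ be harmonic near $S$. There is a unique function $w_h$, of class
$H^1$ on bounded subsets of $\C\setminus\overline\omega$, harmonic in
$\C\setminus S$ and vanishing at infinity, such that $u_h:=h+w_h$ solves
\eqref{pb} near $S$. Set
$$\M(h,g):=\int w_h\,\Delta(\chi g),$$
where $\chi$ is smooth, equal to $1$ near $S$ and compactly supported in the domain
of $g$. Then $\M$ is a real symmetric bilinear form independent of $\chi$, with
$\M(1,\cdot)=0$, and the following hold.
\begin{enumerate}
\item[(a)] If $h,g$ are harmonic near a compact neighborhood $V$ of $S$, then for
every $R>0$
$$|\M(h,g)|\leqslant C_V\|h\|_V\|g\|_V,\qquad
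\|w_h\|_{H^1(R\D\setminus\overline\omega)}\leqslant C_{V,R}\|h\|_V.$$
\item[(b)] For $x\notin S$, we have $w_h(x)=-\M(h,G(x-\cdot))$.
\item[(c)] If $g$ is harmonic and $H^1$ inside a Lipschitz Jordan curve
$\mathscr C$ surrounding $S$, then
$\M(h,g)=\int_{\mathscr C}(g\,\dn w_h-w_h\,\dn g)$.
\item[(d)] Let $\iota(z)=\delta/(z-a)$, with $a\notin S$ and $\delta>0$. Mark with
a star the objects attached to the medium with cavities $\iota(\omega_j)$ and
conductivity $\sigma\circ\iota^{-1}$. Then, for $h,g$ harmonic near
$S^*=\iota(S)$, the function $w^*_h\circ\iota-w_{h\circ\iota}$ is constant and
$\M^*(h,g)=\M(h\circ\iota,g\circ\iota)$. The same is true if $\iota$ is a dilation.
\end{enumerate}
\end{prop}

\subsection{Background on complex geometrical optics solutions}

We shall use the following results of Astala and P\"aiv\"arinta
\cite[Sections 4--8]{AP}; see also \cite[Chapter 18]{AIM}.

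\begin{theorem}[\cite{AP}]\label{thm:AP}
Assume that there is no cavity and that $S\subset\D$. For $k\in\C$ and
$|\lambda|=1$, the equation $\bar\partial F=\lambda\kappa\overline{\partial F}$ has
a unique $H^1_{\rm loc}(\C)$ solution of the form
$F_\lambda(z,k)=e^{ikz}(1+O(1/z))$ as $z\to\infty$. Moreover:
\begin{enumerate}
\item[(a)] $F_{\pm1}$ are continuous on $\C^2$ and smooth in $k$. They satisfy
$F_{\pm1}(z,0)=1$ and $\Re(F_1\overline{F_{-1}})>0$.
\item[(b)] For $k\neq0$, $F_\lambda=e^{ik\varphi_\lambda}$, where
$\varphi_\lambda(\cdot,k)$ is a homeomorphism of $\C$ with
$\varphi_\lambda=z+O(1/z)$. As $k\to\infty$, $\varphi_\lambda(z,k)-z\to0$ uniformly
in $z$ and $\lambda$.
\item[(c)] The functions $U_\pm:=\Re F_{\pm1}+i\Im F_{\mp1}$ satisfy
\begin{equation}\label{dbark}
\partial_{\bar k}U_\pm=\tau_\pm(k)\,\overline{U_\pm},
\end{equation}
where $\tau_\pm$ are bounded and do not depend on $z$.
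\end{enumerate}
\end{theorem}

Set $A=\frac12(F_1+F_{-1})$ and $B=\frac12(F_1-F_{-1})$. Then
$\bar\partial A=\kappa\overline{\partial B}$ and
$\bar\partial B=\kappa\overline{\partial A}$. By uniqueness and (a),
\begin{equation}\label{AB}
F_\lambda=A+\lambda B,\qquad U_\pm=A\pm\overline B,\qquad |B|<|A|.
\end{equation}

\section{The reconstruction formula}\label{sec:main}

\subsection{Factorization of the DtN map}

Let $u_0^f$ be the harmonic extension of $f$ to $\Omega$, and let
$\Lambda_0f=\dn u_0^f$. The factorization of \cite[Theorem 3.1]{MR17} carries over
to every medium.

\begin{prop}\label{prop:fact}
Let $\R:=\mathsf S_\Gamma(\Lambda-\Lambda_0)$. Then $\Id+\R$ is invertible on
$H^{\frac12}(\Gamma)$ and, for all harmonic $h,g\in H^1(\Omega)$,
\begin{equation}\label{fact}
\M(h,g)=\langle(\Id+\R)^{-1}\R\,h,\,g\rangle_{\frac12,\Gamma}.
\end{equation}
\end{prop}

\begin{proof}
Given $f$, the density $q=(\Lambda-\Lambda_0)f$ has zero mean. The function
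$w=(u^f-u_0^f)1_\Omega-\mathscr S_\Gamma q$ and its normal derivative have no jump
across $\Gamma$. So $w$ is harmonic outside $S$, and it vanishes at infinity. The
function $h=u_0^f+\mathscr S_\Gamma q$ is harmonic in $\Omega$, has trace
$(\Id+\R)f$, and satisfies $h+w=u^f$. Hence $w=w_h$ and $u_h=u^f$. In particular
$\Id+\R$ is injective.

Now let $h'\in H^1(\Omega)$ be harmonic, and apply this construction to
$f=u_{h'}|_\Gamma$. Then $h-h'=w_{h'}-w_h$ extends to an entire harmonic function
vanishing at infinity. Thus $h=h'$, and $\Id+\R$ is onto. Finally,
Proposition~\ref{prop:M}(c) and Green's formula give
$$\M(h,g)=\int_\Gamma(g\,\dn u^f-f\,\dn g)=\langle q,g\rangle
=\langle\R f,g\rangle_{\frac12,\Gamma}.\qedhere$$
\end{proof}

\subsection{Harmonic polynomials and GPST}

The GPST are the numbers
$$\mu^{m,n}:=\tfrac12\M(z^m,\bar z^n),\qquad\nu^{m,n}:=\tfrac12\M(z^m,z^n),
\qquad m,n\geqslant1.$$
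They are obtained from the measurements through \eqref{fact}. For one conducting
cavity they are those of \cite{MR17}; for variable conductivities, compare
\cite{ADKL}. For holomorphic $f$ and $g$ we abbreviate
$$\mm(f,g):=|\M(f,g)|+|\M(f,\bar g)|=\mm(g,f).$$
When $f$ and $g$ are polynomials in $z$, both $\M(f,g)$ and $\M(f,\bar g)$ are
finite linear combinations of GPST.

\begin{definition}
The growth rate of the GPST along a polynomial $p\in\C[z]$ of degree $d\geqslant1$ is
\begin{equation}\label{rho}
\rho(p):=\limsup_{m+n\to\infty}\ \max_{0\leqslant j,l<d}\
\mm(z^jp^m,z^lp^n)^{\frac1{m+n}}.
\end{equation}
\end{definition}

Thus $\rho(z)$ is the right-hand side of \eqref{hadamard}.

\subsection{From the GPST to the geometry of the inclusion}

When $K$ is connected, we denote by
$$\phi(w)=a_1w+a_0+\sum_{m\geqslant1}a_{-m}w^{-m},\qquad a_1>0,$$
the conformal map from $\C\setminus\overline\D$ onto $\C\setminus K$. It exists
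because $K$ has positive area and so is not a point. For a polynomial $P$ with
zeros $\zeta_1,\dots,\zeta_N$, we set $s_j(P)=\frac1N\sum_l\zeta_l^j$.

\begin{theorem}\label{thm:main}
Consider an arbitrary medium, and let $\rho$ be computed from its DtN map by
\eqref{fact} and \eqref{rho}.
\begin{enumerate}
\item[(i)] For every nonconstant polynomial $p$,
\begin{equation}\label{main1}
\max_K|p|=\rho(p).
\end{equation}
Consequently, $K=\{z\in\C:|p(z)|\leqslant\rho(p)\text{ for all nonconstant }p\}$.
\item[(ii)] Assume that $K$ is connected, and let $T_N$ minimize $\rho$ among monic
polynomials of degree $N$. Then the limits $s_j=\lim_{N\to\infty}s_j(T_N)$ exist, and
\begin{subequations}\label{main2}
\begin{gather}
a_1=\lim_{N\to\infty}\rho(T_N)^{1/N},\qquad a_0=s_1,\\
a_{-m}=-\frac1{m\,a_1^m}\sum_{\alpha\in\mathsf A_m}\ \prod_{j=1}^{m+1}
\frac1{\alpha_j!}\Big(-\frac{m\,s_j}j\Big)^{\alpha_j},\qquad m\geqslant1,
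\end{gather}
\end{subequations}
where $\mathsf A_m$ is the set of $\alpha\in\mathbb Z_{\geqslant0}^{m+1}$ with
$\alpha_1+2\alpha_2+\dots+(m+1)\alpha_{m+1}=m+1$. Moreover, for all $N,j\geqslant1$,
\begin{equation}\label{rate}
a_1^N\leqslant\rho(T_N)\leqslant3N\,a_1^N,\qquad
|s_j-s_j(T_N)|\leqslant2j\,\rho(z)^j\,\frac{\log(3N)}N.
\end{equation}
\end{enumerate}
\end{theorem}

The Riemann maps of several components are treated in Remark~\ref{rem:comp}. The
proof of the theorem is divided into four lemmas. In the first two, we assume that
\begin{equation}\label{hyp}
\text{there is no cavity, and }\ \mm(z^m,z^n)\leqslant Cr^{m+n}
\ \text{ for all }m,n\geqslant1,
\end{equation}
where $r>0$. After a dilation, we can also assume that $S\subset\D$ and $r<1$.

For $f=\sum_{m\geqslant0}f_mz^m$, define the real-linear operator
\begin{equation}\label{T}
\T f(z):=-\frac1{2\pi}\sum_{m,n\geqslant1}
\frac{f_m\nu^{m,n}+\overline{f_m}\,\mu^{n,m}}n\,z^{-n}.
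\end{equation}
Let $f$ be entire. Expanding $G$ in Proposition~\ref{prop:M}(b), we get
$w_{\Re f}=\Re\T f$ for $|z|>1$. So $u_{\Re f}$ and a suitable stream function form
a solution $F$ of \eqref{beltrami} in $\C$ such that
\begin{equation}\label{ext}
F=f+\T f\qquad\text{for }|z|>1.
\end{equation}
Conversely, every solution $F$ of \eqref{beltrami} in $\C$ satisfies \eqref{ext},
where $f$ is the entire part of its Laurent series in $|z|>1$. This follows from
the uniqueness of $w_{\Re f}$.

By \eqref{hyp}, the function $f+\T f$ is holomorphic in the larger region $|z|>r$.
We do not know yet that it agrees with $F$ there. The next lemma shows that it
nevertheless obeys the argument principle.

\begin{lemma}\label{lem:winding}
Assume \eqref{hyp}. Let $s>r$, and let $f^0$ be an entire function such that
$F^0:=f^0+\T f^0$ has no zero on the circle $|z|=s$. Then the winding number of
$F^0$ along this circle is nonnegative.
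\end{lemma}

\begin{proof}
Suppose that the winding number is $-d<0$. We shall perturb $f^0$ so as to obtain
a true solution with winding number $-d$ along large circles.

Let $\W$ be the Banach algebra of functions $\sum_{n\in\mathbb Z}c_nz^n$ on $|z|=s$
with finite norm $\sum|c_n|s^n$. Let $P_+$ and $P_-$ be the projections onto the
subspaces $\W_+$ and $\W_-$ given by the indices $n\geqslant0$ and $n<0$. We regard
all these spaces as real Banach spaces. By \eqref{hyp} and \eqref{T},
$\|\T(cz^m)\|\leqslant C(r/s)^m\|cz^m\|$. Hence $\T:\W_+\to\W_-$ is compact.
Moreover, $\T f$ is holomorphic in $|z|>r$ for every $f\in\W_+$.

The function $z^dF^0$ has a holomorphic logarithm near the circle, and this
logarithm belongs to $\W$. For $h$ small in $\W_+$, the power series of the
logarithm defines
$$L(h):=\log(z^dF^0)+\log\Big(1+\frac{h+\T h}{F^0}\Big)\in\W.$$
The map $P_+L$ is of class $C^1$, and its derivative at $0$ is
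$$h\longmapsto P_+(h/F^0)+P_+(\T h/F^0).$$
This operator is Fredholm on $\W_+$. Indeed, the second term is compact. The first
one has $h\mapsto P_+(F^0h)$ as an inverse modulo compact operators, because for
every $b\in\W$ the map $h\mapsto P_-(bh)$ is a norm limit of finite rank operators
on $\W_+$.

The range of the derivative is therefore closed and of finite codimension. Since
polynomials are dense in $\W_+$, this range has a finite dimensional complement $Y$
that consists of polynomials. The map $(h,y)\mapsto P_+L(h)+y$, defined near the
origin of $\W_+\times Y$, then has a surjective derivative at the origin. By the
Lyusternik-Graves theorem \cite{Gra}, its image contains an open subset of $\W_+$,
and hence a polynomial. So there is $h$ such that $p:=P_+L(h)$ \emph{is a
polynomial}. For $f=f^0+h$, we have
\begin{equation}\label{glue}
f=z^{-d}\,e^{p}\,e^{P_-L(h)}-\T f\qquad\text{on }|z|=s.
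\end{equation}
The left-hand side is holomorphic in $|z|<s$, the right-hand side is holomorphic in
$|z|>s$, and both are continuous up to the circle. Thus $f$ is entire, and
\eqref{glue} holds for $|z|\geqslant s$. By \eqref{ext}, there is a solution of
\eqref{beltrami} in $\C$ equal to $z^{-d}e^{p+P_-L(h)}$ for large $|z|$. Its
winding number along large circles is $-d$. This contradicts
Remark~\ref{rem:beltrami}.
\end{proof}

\begin{lemma}\label{lem:PW}
Under assumption \eqref{hyp}, $\sigma=1$ almost everywhere in $|z|>r$.
\end{lemma}

\begin{proof}
\emph{Step 1: continuation.} If $c^2=\bar\lambda$, then $cF_\lambda$ solves
\eqref{beltrami}. By \eqref{ext}, $cF_\lambda=f+\T f$ for $|z|>1$, where $f$ is an
entire function depending on $c$ and $k$. So the restriction of
$F_\lambda(\cdot,k)$ to $|z|>1$ has a holomorphic extension
$\widetilde F_\lambda(\cdot,k)$ to $|z|>r$. By \eqref{AB},
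$\widetilde F_\lambda=\widetilde A+\lambda\widetilde B$, where $\widetilde A$ and
$\widetilde B$ extend $A$ and $B$ in the same way. These functions are continuous
in $(z,k)$, because the coefficients of $f$ are Cauchy integrals of $cF_\lambda$.

The function $e^{-ikz}\widetilde F_\lambda$ equals $1$ at $z=\infty$. Hence the
winding number of $\widetilde F_\lambda$ along a zero-free circle $|z|=s>r$ is
minus the number of its zeros in $|z|>s$. By Lemma~\ref{lem:winding},
$\widetilde F_\lambda$ has no zero at all. As this holds for every $|\lambda|=1$,
we have $|\widetilde B|\neq|\widetilde A|$ everywhere. By connectedness,
\begin{equation}\label{ABt}
|\widetilde B|<|\widetilde A|\qquad\text{for }|z|>r,\ k\in\C.
\end{equation}

\emph{Step 2: asymptotics.} Let $\widetilde\ell_\lambda(\cdot,k)$ be the
holomorphic logarithm of $e^{-ikz}\widetilde F_\lambda$ that vanishes at
$z=\infty$. For large $|k|$, Theorem~\ref{thm:AP}(b) gives
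$|F_\lambda|\leqslant e^{3|k|}$ on $|z|=2$, so that
$|f_m|\leqslant2^{-m}e^{3|k|}$. Let $r<s<1$. By \eqref{hyp} and \eqref{T}, we have
$|e^{-ikz}\widetilde F_\lambda|\leqslant C_se^{4|k|}$ on $|z|=s$, and hence on
$|z|\geqslant s$. By the Borel-Carath\'eodory inequality, the functions
$\widetilde\ell_\lambda/|k|$, for $|\lambda|=1$ and large $|k|$, are locally
uniformly bounded in $|z|>r$. On $|z|>1$ they tend to $0$ uniformly as
$k\to\infty$, again by Theorem~\ref{thm:AP}(b). Vitali's theorem yields, for each
$|z|>r$,
\begin{equation}\label{subexp}
\sup_{|\lambda|=1}|\widetilde\ell_\lambda(z,k)|=o(|k|)\qquad\text{as }k\to\infty.
\end{equation}

\emph{Step 3: logarithms.} Fix a sign, and put $U=A\pm\overline B$,
$\widetilde U=\widetilde A\pm\overline{\widetilde B}$ and $\tau=\tau_\pm$. The
function $e^{-ikz}A$ is continuous and zero-free on the simply connected space
$(\C\cup\{\infty\})\times\C$. It equals $1$ on the connected set
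$\{z=\infty\}\cup\{k=0\}$, so it has a continuous logarithm $\ell$ vanishing on
that set. With $\Log$ denoting the principal branch,
$$\Phi:=ikz+\ell+\Log(1\pm\overline B/A)$$
is a continuous logarithm of $U$. By \eqref{ABt}, the same construction gives a
continuous logarithm $\widetilde\Phi$ of $\widetilde U$ for $|z|>r$. Both vanish
at $k=0$.

For every $\lambda$ and $k\neq0$, we have
$ikz+\ell+\Log(1+\lambda B/A)=ik\varphi_\lambda$, since both sides are continuous
logarithms of $F_\lambda$ with the same behavior at $z=\infty$. At each point
$(z,k)$, there is $|\lambda|=1$ with $\pm\overline B=\lambda B$, and then
$\Phi=ik\varphi_\lambda$ at that point. Likewise,
$\widetilde\Phi=ikz+\widetilde\ell_\lambda$ for some $\lambda$ depending on
$(z,k)$. By Theorem~\ref{thm:AP}(b) and \eqref{subexp}, for fixed $z$,
\begin{equation}\label{asym}
\Phi(z,k)=ikz+o(|k|),\qquad\widetilde\Phi(z,k)=ikz+o(|k|).
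\end{equation}

Next, let $\eta\in C_c^\infty(\C)$. The function
$z\mapsto\int(\widetilde U\,\partial_{\bar k}\eta
+\tau\overline{\widetilde U}\eta)\,{\rm d}^2k$
is harmonic in $|z|>r$. It vanishes for $|z|>1$ by \eqref{dbark}, hence
identically. So $\widetilde U(z,\cdot)$ solves \eqref{dbark} in the sense of
distributions, and therefore belongs to $W^{1,q}_{\rm loc}$ for all $q<\infty$.
Consequently
\begin{equation}\label{dbarlog}
\partial_{\bar k}\Phi=\tau e^{-2i\Im\Phi},\qquad
\partial_{\bar k}\widetilde\Phi=\tau e^{-2i\Im\widetilde\Phi}.
\end{equation}

\emph{Step 4: identification.} We can now use the uniqueness argument of
\cite[Section 8]{AP}. Fix $|z|>r$, let $z'\in\C$ be different from $z$, and set
$g(k)=\widetilde\Phi(z,k)-\Phi(z',k)$. By \eqref{dbarlog},
$|\partial_{\bar k}g|\leqslant2|\tau||g|$. By the similarity principle, on every
disk $g$ is the product of a holomorphic function and the exponential of a
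continuous function. By \eqref{asym}, $g(k)=ik(z-z')+o(|k|)$ has winding number
$1$ along large circles. So $g$ has exactly one zero, which is $k=0$. In other words,
$$\widetilde\Phi(z,k)\neq\Phi(z',k)\qquad\text{whenever }k\neq0\text{ and }z'\neq z.$$
For fixed $k\neq0$, the continuous map $z'\mapsto\Phi(z',k)=ikz'+O(1)$ is onto
$\C$, by Brouwer's theorem. It must then take the value $\widetilde\Phi(z,k)$ at
$z'=z$.

Thus $U=\widetilde U$ in $|z|>r$, for both signs. It follows that $A=\widetilde A$
and $B=\widetilde B$ there. So $F_1(\cdot,k)$ is holomorphic and nonconstant in
$|z|>r$ when $k\neq0$. Equation \eqref{beltrami} then gives $\kappa=0$ almost
everywhere in this region.
\end{proof}

We now return to an arbitrary medium, and replace the disk by an arbitrary set.

\begin{lemma}\label{lem:carrier}
Let $D\subset\C$ be a nonempty compact set with connected complement. If
\begin{equation}\label{carrier}
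\mm(f,g)\leqslant C\|f\|_D\|g\|_D
\end{equation}
for all polynomials $f$ and $g$, then $K\subset D$.
\end{lemma}

\begin{proof}
Let $E$ be the unbounded component of $\C\setminus(S\cup D)$, and let
$Z=\partial E\setminus D\subset S$. If $Z$ is empty, then $E$ is open and closed in
$\C\setminus D$. Hence $E=\C\setminus D$, so that $S\subset D$ and $K\subset D$.
We assume that $Z\neq\varnothing$ and look for a contradiction.

By Runge's theorem and Proposition~\ref{prop:M}(a), \eqref{carrier} holds for all
$f,g$ holomorphic near $\C\setminus E$. The derivatives of $G(x-\cdot)$ with
respect to $x$ are combinations of $(x-\cdot)^{-1}$ and its conjugate. So
Proposition~\ref{prop:M}(b) gives, for such $f$,
\begin{equation}\label{grad}
|\nabla w_f(x)|\leqslant\frac{C\|f\|_D}{\dist(x,D)},\qquad x\in E.
\end{equation}

\emph{First case: $Z\not\subset\overline\omega$.} Choose $a\in E$ so close to a
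point of $Z\setminus\overline\omega$ that
$\delta:=\dist(a,S)<\dist(a,D\cup\overline\omega)$. Transport the medium by
$\iota(z)=\delta/(z-a)$. Then $S^*\subset\overline\D$,
$\overline{\omega^*}\subset\D$, and $\supp(\sigma^*-1)$ meets the unit circle.
Since $r:=\|\iota\|_D<1$, we have geometric decay:
\begin{equation}\label{star}
\mm^*(z^m,z^n)=\mm(\iota^m,\iota^n)\leqslant Cr^{m+n}.
\end{equation}
If there is no cavity, this already contradicts Lemma~\ref{lem:PW}. Otherwise, fill
the cavities $\omega^*$ with conductivity $1$, and mark the resulting medium with a
prime. It suffices to show that its GPST also decay geometrically.

The set $O=\D\setminus\overline{\omega^*}$ is open and connected. Choose a closed
disk $Q\subset\D\cap\iota(E\setminus\{a\})\subset O$, and let $v_m$ be
$u^*_{z^m}$ minus its mean value over $Q$. By \eqref{grad} and
Proposition~\ref{prop:M}(a),(d), there is $r_1<1$ such that, for every
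$\varepsilon>0$,
$$\|v_m\|_{L^2(Q)}\leqslant Cr_1^m,\qquad
\|v_m\|_{L^2(O)}\leqslant C_\varepsilon(1+\varepsilon)^m.$$
Let $\chi\in C_c^\infty(\D)$ be equal to $1$ near $\overline{\omega^*}$, and let
$O_1\Subset O$ be an open set containing $\supp\nabla\chi$. In the plane, interior
propagation of smallness holds for bounded measurable coefficients \cite{ARRV}.
Together with Caccioppoli's inequality, it provides $\theta\in(0,1)$ such that
$$\|v\|_{H^1(O_1)}\leqslant C\|v\|_{L^2(Q)}^\theta\|v\|_{L^2(O)}^{1-\theta}$$
for all solutions of $\nabla\cdot(\sigma^*\nabla v)=0$ in $O$. Hence
$\|v_m\|_{H^1(O_1)}\leqslant Cr_2^m$ for some $r_2<1$.

Let $g=z^n$ or $g=\bar z^n$. The field
$X=\sigma^*(u'_g\nabla v_m-v_m\nabla u'_g)$ is divergence free outside
$\overline{\omega^*}$. Expand its flux through $|z|=2$ using $u_g'=g+w'_g$ and
$v_m=(z^m+\text{const})+w^*_{z^m}$. The term with two entire harmonic functions
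vanishes, and so does the term with two decaying ones. By
Proposition~\ref{prop:M}(c) and the symmetry of $\M'$,
$$\M^*(z^m,g)-\M'(z^m,g)=\int_{|z|=2}X\cdot\mathbf n=-\int X\cdot\nabla\chi.$$
The last integral is bounded by $C_\varepsilon r_2^m(1+\varepsilon)^n$. Choose
$\varepsilon$ with $r_2(1+\varepsilon)<1$. Together with \eqref{star}, this gives
$r_3<1$ such that $\mm'(z^m,z^n)\leqslant Cr_3^{m+n}$ for $m\geqslant n$, and by
symmetry for all $m,n$. As $\supp(\sigma'-1)$ meets the unit circle, this
contradicts Lemma~\ref{lem:PW}.

\emph{Second case: $Z\subset\overline\omega$.} Let $z_0\in Z$. It lies on some
$\gamma_j$. Choose an open neighborhood $V$ of $z_0$, whose closure avoids $D$ and
the other cavities, such that $V\cap\gamma_j$ is an arc and
$V^+=V\setminus\overline\omega$ is a simply connected Lipschitz domain. The set
$V^+$ meets $E$ but not $\partial E$, so $V^+\subset E$.

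Let $f=(z-a)^{-1}$ with $a\in V^+$. By \eqref{grad}, $w_f$ and its harmonic
conjugate $\widehat w_f$ are Lipschitz on $V^+$, uniformly in $a$. If $\omega_j$ is
conducting, $f+w_f$ is constant on $V\cap\gamma_j$. If it is insulating, the
conjugate function $-if+\widehat w_f$ is constant there. In both cases the
oscillation of $(z-a)^{-1}$ on $V\cap\gamma_j$ is bounded independently of $a$.
This fails as $a\to z_0$.
\end{proof}

The last lemma belongs to the classical theory of Chebyshev and Faber polynomials;
we include a proof in order to have explicit constants. For connected $K$, let
$\psi=\phi^{-1}$ and \emph{define} the numbers $s_j$ by the expansion at infinity
\begin{equation}\label{sj}
a_1\psi(z)=z\exp\Big(-\sum_{j\geqslant1}\frac{s_j}j\,z^{-j}\Big).
\end{equation}

\begin{lemma}\label{lem:cheb}
Assume that $K$ is connected, and let $N\geqslant1$.
\begin{enumerate}
\item[(a)] Let $P$ be monic of degree $N$, and suppose that $K$ and the zeros of $P$
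lie in $|z|\leqslant R$. Then $\varepsilon:=\frac1N\log(\|P\|_K/a_1^N)\geqslant0$,
and $|s_j-s_j(P)|\leqslant2jR^j\varepsilon$ for all $j\geqslant1$.
\item[(b)] Some monic polynomial $P$ of degree $N$ satisfies
$\|P\|_K\leqslant3Na_1^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the maximum principle, $|P|\leqslant\|P\|_K|\psi|^N$ outside $K$. Hence the
function
$$\frac1N\log\frac{P}{(a_1\psi)^N}=\sum_{j\geqslant1}\frac{s_j-s_j(P)}j\,z^{-j},$$
which is holomorphic in $|z|>R$ and vanishes at infinity, has real part at most
$\varepsilon$. Carath\'eodory's coefficient inequality gives the claim.

(b) Let $p$ be the polynomial part of $\psi^N$ at infinity. Then $a_1^Np$ is monic,
and $p(\phi(w))=w^N+\sum_{j\geqslant1}c_jw^{-j}$. For $t>1$, the integral of
$|p'|^2$ over the interior of the curve $\phi(\{|w|=t\})$ equals
$\pi(Nt^{2N}-\sum j|c_j|^2t^{-2j})$. Letting $t\to1$, we get
$\sum j|c_j|^2\leqslant N$. Now take $t^2=1+1/N$. The maximum principle and the
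Cauchy-Schwarz inequality give
$$\|p\|_K\leqslant t^N+\Big(N\sum_{j\geqslant1}\frac{t^{-2j}}j\Big)^{1/2}
\leqslant\sqrt e+\sqrt{N\log(N+1)}\leqslant3N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Proposition~\ref{prop:M}(a) gives $\rho(p)\leqslant\|p\|_V$ for every compact
neighborhood $V$ of $S$. Hence $\rho(p)\leqslant\|p\|_K$.

Conversely, let $\rho(p)<t_0<t$, where $t$ is not the modulus of a critical value
of $p$. The set $D=\{|p|\leqslant t\}$ has smooth boundary and connected
complement. By Cauchy's formula, every polynomial $f$ is a finite sum
$f=\sum_mq_mp^m$, where
$$q_m(z)=\frac1{2\pi i}\int_{\partial D}\frac{f(\zeta)}{p(\zeta)^{m+1}}\,
\frac{p(\zeta)-p(z)}{\zeta-z}\,{\rm d}\zeta.$$
The polynomial $q_m$ has degree less than $d=\deg p$, and its coefficients are
bounded by $Ct^{-m}\|f\|_D$. Since $\mm(z^jp^m,z^lp^n)\leqslant Ct_0^{m+n}$ for
$j,l<d$, summing two geometric series yields \eqref{carrier}. By
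Lemma~\ref{lem:carrier}, $\|p\|_K\leqslant t$. Letting $t$ decrease to $\rho(p)$
proves \eqref{main1}. The description of $K$ follows from Runge's theorem, as
$\C\setminus K$ is connected.

(ii) By (i), $\rho$ coincides with the norm $\|\cdot\|_K$, so $T_N$ exists. Its
zeros lie in the disk $|z|\leqslant R$ with $R=\rho(z)$: otherwise, projecting a
zero onto this disk would decrease the norm. Lemma~\ref{lem:cheb} now gives
\eqref{rate}, with $s_j$ as in \eqref{sj}. Expansion \eqref{sj} shows that
$a_0=s_1$. Finally, on large contours, a change of variable and an integration by
parts give
$$a_{-m}=\frac1{2\pi i}\oint\phi(w)\,w^{m-1}\,{\rm d}w
=-\frac1{2\pi i\,m}\oint\psi(z)^m\,{\rm d}z.$$
Inserting \eqref{sj} and expanding the exponential, we obtain \eqref{main2}.
\end{proof}

\begin{rem}[Several components]\label{rem:comp}
The components of $K$ can be separated using $\rho$ alone. Take a nonconstant
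polynomial $q_0$ with $\rho(q_0-q_0^2)<\frac14$, and set $q_{n+1}=3q_n^2-2q_n^3$.
With $e_n=q_n-q_n^2$, one has
$$e_{n+1}=e_n^2(3+4e_n),\qquad q_{n+1}-q_n=(2q_n-1)e_n,\qquad(2q_n-1)^2=1-4e_n.$$
So $\|e_n\|_K$ decays geometrically, and $q_n$ converges uniformly on $K$ to the
indicator function of an open and closed subset $K_0$ of $K$. By Runge's theorem,
every such subset arises in this way. If $K_0\neq\varnothing$, then
$$\|p\|_{K_0}=\rho_0(p):=\lim_{n\to\infty}\rho(p\,q_n).$$
With $\rho_0$ in place of $\rho$, formulae \eqref{main2} give the Riemann map of any
isolated component of $K$. This covers in particular any finite family of cavities.
\end{rem}

\subsection{About partial data and the monotonicity method}

Let $\Sigma\subset\Gamma$ be a nonempty open arc. We use the classical Runge
property: the functions $u_0^f$ with $\supp f\subset\Sigma$ are dense among the
harmonic functions in $\Omega$, for locally uniform convergence.

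\begin{cor}\label{cor:mono}
Let $D\subset\Omega$ be a nonempty compact set with connected complement. Then
$K\subset D$ if and only if, for every compact neighborhood $V\subset\Omega$ of
$D$, there is $C_V$ such that
\begin{equation}\label{test}
|\langle(\Lambda-\Lambda_0)f,f\rangle|\leqslant C_V\|u_0^f\|_V^2
\quad\text{for all real $f$ supported in }\Sigma.
\end{equation}
In particular, let $\Lambda_\pm$ be the DtN maps of two media whose inclusions lie
in $D$. If $\Lambda_-\leqslant\Lambda\leqslant\Lambda_+$ as quadratic forms on the
data supported in $\Sigma$, then $K\subset D$.
\end{cor}

\begin{proof}
Say that a self-adjoint operator $\mathsf X$ on $H^{\frac12}(\Gamma)$ is
$V$-bounded if
$|\langle\mathsf Xf,g\rangle_{\frac12,\Gamma}|\leqslant C\|u_0^f\|_V\|u_0^g\|_V$
for all $f,g$. This implies
$\|\mathsf Xf\|_{\frac12,\Gamma}\leqslant C'\|u_0^f\|_V$. With
$\mathsf K=(\Id+\R)^{-1}\R$, we have
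$$\R=\mathsf K+\mathsf K(\Id+\R)\mathsf K,\qquad\mathsf K=\R-\R(\Id+\R)^{-1}\R.$$
So $\R$ is $V$-bounded if and only if $\mathsf K$ is. By \eqref{fact} and
Proposition~\ref{prop:M}(a), both are $V$-bounded when $V$ is a neighborhood of
$S$. This proves that \eqref{test} is necessary. It also shows that
$\langle(\Lambda-\Lambda_0)f,g\rangle$ is continuous with respect to the locally
uniform convergence of $u_0^f$ and $u_0^g$.

Assume now \eqref{test}. By this continuity, the Runge property and polarization,
$\R$ is $V$-bounded, and hence so is $\mathsf K$. Thus $\rho(p)\leqslant\|p\|_V$
for every compact neighborhood $V\subset\Omega$ of $D$. By
Theorem~\ref{thm:main}, $\|p\|_K\leqslant\|p\|_D$ for all $p$, so $K\subset D$. For
the last assertion, $\Lambda_\pm$ satisfy \eqref{test}, and therefore so does
$\Lambda$.
\end{proof}

The last assertion is the nontrivial half of the monotonicity test. In
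\cite{HU,CDGH,GJZ} it is proved for Neumann-to-Dirichlet maps, in any dimension
and for more general backgrounds, but under a definiteness condition.

The continuity established in the proof also shows that
$\langle(\Lambda-\Lambda_0)f,g\rangle$ is a limit of measurements made on
$\Sigma$, along sequences of data that do not depend on the medium. So the
measurements on any arc suffice to evaluate the formulae of Theorem~\ref{thm:main}.

\subsection{About stability}

For one cavity, each coefficient of $\phi$ depends on finitely many GPST and is an
analytic function of $\Lambda$ \cite{MR17}. Neither property extends to general
media, whatever formula is used.

Continuity fails because multiplying $\sigma$ by $1+\varepsilon$ on a fixed Jordan
domain $O$, with $K\subset O\Subset\Omega$, changes $\Lambda$ by $O(\varepsilon)$
and replaces $K$ by $\overline O$. Finiteness fails because of GPT-vanishing
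structures, a notion introduced in \cite{AKLL}.

\begin{prop}
For every $N$, there are two media whose outer shapes are disks of different
radii, and for both of which $\mu^{m,n}=\nu^{m,n}=0$ whenever $\min(m,n)\leqslant N$.
\end{prop}

\begin{proof}
Take disjoint annuli $\mathcal A_0,\dots,\mathcal A_N\Subset\Omega$ centered at $0$.
For $t$ in the unit sphere of $\mathbb R^{N+1}$, let
$\sigma_t=\exp(\sum_jt_j1_{\mathcal A_j})$. By rotation invariance, all the GPST
vanish except the real numbers $\mu^{n,n}(t)$, which are continuous in $t$.

If $F$ solves \eqref{beltrami} for $\sigma$, then $iF$ solves it for $1/\sigma$.
Hence $\T_{1/\sigma}(if)=i\,\T_\sigma f$, and \eqref{T} gives
$\mu^{n,n}(-t)=-\mu^{n,n}(t)$. By the Borsuk-Ulam theorem, there is $t$ with
$\mu^{1,1}(t)=\dots=\mu^{N,N}(t)=0$. The conductivities $\sigma_t(z)$ and
$\sigma_t(2z)$ have the required properties.
\end{proof}

\section{A determinantal algorithm}\label{sec:det}

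When the contrast has a sign, both the upper limit \eqref{rho} and the minimization
can be replaced by linear algebra on finite blocks of GPST:
\begin{enumerate}
\item Compute $\mu^{m,n}$ for $m,n\leqslant N+1$ from \eqref{fact}.
\item Form $\mathsf H_N=\det(\mu^{m,n})_{1\leqslant m,n\leqslant N}$, as well as
$\mathsf H_{N+1}$ and the monic polynomial
$$P_N(z)=\frac1{(N+1)\mathsf H_N}
\det\big(\mu^{m,1},\ \dots,\ \mu^{m,N},\ mz^{m-1}\big)_{1\leqslant m\leqslant N+1}.$$
\item In \eqref{main2}, replace $a_1$ by
$|\mathsf H_{N+1}/\mathsf H_N|^{\frac1{2N}}$ and $s_j$ by $s_j(P_N)$.
\end{enumerate}
The next result applies in particular to the homogeneous inclusions of
\cite{CHKL}. It needs neither boundary regularity nor the value of the conductivity.

\begin{prop}
Assume that there is no cavity and that $S=\overline O$, where $O$ is a connected
open set in which $\sigma\neq1$ almost everywhere. Assume also that either
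$\sigma\geqslant1$ everywhere or $\sigma\leqslant1$ everywhere. Then
$\mathsf H_N\neq0$ and
$$a_1=\lim_{N\to\infty}|\mathsf H_{N+1}/\mathsf H_N|^{\frac1{2N}},\qquad
s_j=\lim_{N\to\infty}s_j(P_N).$$
\end{prop}

\begin{proof}
Let $h$ be a real harmonic polynomial. Proposition~\ref{prop:M}(c) gives
$\M(h,h)=\int(\sigma-1)\nabla u_h\cdot\nabla h$, and the equation gives
$\int\sigma|\nabla w_h|^2=-\int(\sigma-1)\nabla h\cdot\nabla w_h$. The
Cauchy-Schwarz inequality then yields the usual energy bounds (compare \cite{KSS}):
$$\int\frac{\sigma-1}\sigma|\nabla h|^2\leqslant\M(h,h)
\leqslant\int(\sigma-1)|\nabla h|^2.$$
So, with the sign of $\sigma-1$, the formula $(f',g'):=\pm\frac12\M(f,\bar g)$
defines a Hermitian inner product on $\C[z]$. Its norm satisfies
$\|q\|^2\asymp\int|\sigma-1||q|^2$. Thus $\mathsf H_N\neq0$, $P_N$ is the monic
orthogonal polynomial of degree $N$, and
$\|P_N\|^2=(N+1)^{-2}|\mathsf H_{N+1}/\mathsf H_N|$. If $P_N=(z-\zeta)q$, then
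$|\zeta|\,\|q\|^2=|(zq,q)|\leqslant C\|q\|^2$. So the zeros of $P_N$ are bounded
uniformly in $N$.

We claim that $\|P_N\|_K\leqslant e^{o(N)}\|P_N\|$. The subharmonic functions
$v_N=\frac1N\log(|P_N|/\|P_N\|_K)$ satisfy $\max_Kv_N=0$, and
$v_N\leqslant\log|\psi|$ outside $K$. By \cite[Theorem 4.1.9]{Hor}, every
subsequence has a further subsequence that converges in $L^1_{\rm loc}$ to a
subharmonic function $v$ with $\max_Kv\geqslant0$. A connected open set is non-thin
at every point of its closure \cite[Theorem 3.8.3]{Ran}. Together with the maximum
principle, this gives $\sup_Ov\geqslant0$. By the mean value inequality, the set
$O\cap\{v>-\varepsilon\}$ has positive area for each $\varepsilon>0$. Convergence in
measure now gives $\int|\sigma-1|e^{2Nv_N}\geqslant c_\varepsilon e^{-4\varepsilon N}$
along the subsequence, with $c_\varepsilon>0$. The claim follows.

Since $P_N$ minimizes $\|\cdot\|$ among monic polynomials of degree $N$, we obtain
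$$a_1^N\leqslant\|P_N\|_K\leqslant e^{o(N)}\|P_N\|\leqslant e^{o(N)}\|T_N\|_K
\leqslant e^{o(N)}a_1^N.$$
This proves the first limit, and Lemma~\ref{lem:cheb}(a) gives the second.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $\mathcal V$ be the space of functions on $\C\setminus\overline\omega$ that are
$H^1$ on bounded subsets, have square integrable gradient, and are constant on each
conducting $\gamma_j$. Modulo constants, it is a Hilbert space for the form
$\int\sigma\nabla u\cdot\nabla v$.

Fix $\chi$ supported in the interior of $V$. The smooth function $\Delta(\chi h)$ has
compact support disjoint from $S$, has zero mean, and is bounded by $C\|h\|_V$. By
Poincar\'e's inequality and the Riesz theorem, there is $W_h\in\mathcal V$ such that
$$\int_{\C\setminus\overline\omega}\sigma\nabla W_h\cdot\nabla v
=-\int v\,\Delta(\chi h),\qquad v\in\mathcal V.$$
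Near infinity, $W_h$ is harmonic with finite energy. So it has a limit, which we
normalize to be $0$. Then $w_h=W_h-\chi h$ has the required properties. The
difference of two such functions solves \eqref{pb} in the whole plane and is
$O(1/|z|)$, so it has zero energy and vanishes. In particular $w_1=0$. The mean of
$W_h$ over large circles is zero, so Poincar\'e's inequality gives (a).

The form $\M$ does not depend on $\chi$, because $w_h$ is harmonic outside $S$. It
is real and symmetric, since
$$\M(h,g)=\int_\C\nabla(\chi h)\cdot\nabla(\chi g)
-\int_{\C\setminus\overline\omega}\sigma\nabla W_h\cdot\nabla W_g.$$

Assertions (b) and (c) follow from Green's formula for $w_h$ and $(1-\chi)g$. For
(c), apply it inside $\mathscr C$, with $\chi$ supported there. For (b), take
$g=G(x-\cdot)$ and $\chi=0$ near $x$, so that
$\Delta((1-\chi)g)=-\delta_x-\Delta(\chi g)$. There is no contribution from infinity,
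as $w_h=O(|z|^{-1})$ and $\nabla w_h=O(|z|^{-2})$.

Finally, $w_h$ is harmonic outside $S$ on the Riemann sphere. The weak form of
\eqref{pb} and the measure $\Delta(\chi g)\,{\rm d}x$ are conformally invariant, and
this measure has zero total mass. So (d) follows from the uniqueness of $w_h$.
\end{proof}

\end{document}
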